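\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\se}{\subseteq}
\newcommand{\ceq}{\coloneqq}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bv}{\operatorname{BV}}
\newcommand{\sbv}{\operatorname{SBV}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dive}{\operatorname{div}}

\title[Approximation of SBV functions in CC spaces]{A short proof of the
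approximation theorem for SBV functions in Carnot-Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Marco, Don and Vittone showed that every SBV$_X$ function on an
equiregular Carnot-Carath\'eodory space is a limit, in the BV$_X$ norm, of
functions that are smooth outside a compact jump set contained in a
$C^1_X$-hypersurface. We give a short proof, in which the approximation error
is an absolutely convergent series in BV$_X$.
\end{abstract}

\maketitle

\section{Introduction}

A function of bounded variation whose derivative has a singular part is not a
limit of smooth functions in the BV norm. For special functions of bounded
variation (SBV) one can hope for the next best thing, namely approximation by
functions that are smooth away from a well-behaved jump set. In Euclidean
spaces this was achieved by G.~De Philippis, N.~Fusco and
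A.~Pratelli~\cite[Theorem~A]{dpfp}, using mollifications with a variable
kernel.

Functions of bounded $X$-variation in Carnot-Carath\'eodory (CC) spaces go
back to~\cite{cdg,fssc}, and their fine properties were studied in~\cite{dv}.
M.~Di Marco, S.~Don and D.~Vittone~\cite{ddv} introduced the subspace
$\sbv_X$ and proved the following counterpart of the Euclidean result. The
definitions are recalled in Section~\ref{sec_prel}.

\begin{teo}[{\cite[Theorem 1.4]{ddv}}]\label{teo_main}
Let $(\R^n,X)$ be an equiregular CC space, $\Omega\se\R^n$ an open set and
$u\in\sbv_X(\Omega)$. For every integer $k\geq1$ one can find
$u_k\in\sbv_X(\Omega)$ and a $C^1_X$-hypersurface $M_k\se\Omega$ in such a way
that
\[
\J_{u_k}\text{ is compact},\qquad \J_{u_k}\se M_k\cap\J_u,\qquad
u_k\in C^\infty(\Omega\setminus\J_{u_k}),
\]
and $\|u-u_k\|_{\bv_X(\Omega)}\to0$ as $k\to+\infty$.
\end{teo}

Theorem~\ref{teo_main} is a key tool in the recent BMO-type formula for the
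total variation in Heisenberg groups~\cite{ddv2}. The only earlier proof we
know is the one in~\cite{ddv}, and the purpose of this note is to give a
simpler one.

As in~\cite{ddv}, we choose a compact set $C\se\J_u$ carrying most of the
singular part $D^s_Xu$, and we mollify $u$ in $\Omega\setminus C$ by means of
a partition of unity $(\xi_j)_j$. What changes is the object being estimated.
In~\cite{ddv} the smoothed function is differentiated in $\Omega\setminus C$;
separate arguments then show that it belongs to $\bv_X$ across $C$, and that
its derivative agrees with $D_Xu$ on $C$. We work instead with the errors
\[
w_j\ceq\xi_ju-K_{\ve_j}*(\xi_ju).
\]
Each $w_j$ has compact support and belongs to $\bv_X(\Omega)$, and the sum of
their norms is at most $2|D^s_Xu|(\Omega\setminus C)$ plus an arbitrarily
small amount. Hence $w\ceq\sum_jw_j$ is small in the Banach space
$\bv_X(\Omega)$, and $u-w$ is the required function. No analysis of the
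derivative on $C$ is needed.

This removes from the proof the auxiliary approximation by smooth functions,
the comparison of derivatives through traces, and the counting of overlaps.
We also do without approximate differentiability, Lusin's theorem, the
reduction to jump sets of finite measure, and second-order expansions of the
vector fields. No result of~\cite{ddv} is used. From the theory of CC spaces
we only need the basic facts in Theorem~\ref{teo_facts}, on which the
original proof relies as well.

The individual tools are classical. Summing mollification errors is the device
of Meyers and Serrin~\cite{ms}, adapted to BV in~\cite{ag} and to vector
fields in~\cite{fssc,gn}. The commutator estimate in Lemma~\ref{lem_moll} is
due to Friedrichs~\cite{friedrichs}. Preserving traces by making the error
decay quickly near the boundary is an idea found
in~\cite[Remark~1.18]{giusti} and used in~\cite{ddv}. Finally, a bound of the
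same type as ours, with the same factor $2$, was obtained by
Lahti~\cite{lahti} for the approximation of BV by SBV functions in metric
spaces.

\section{Definitions and preliminary results}\label{sec_prel}

We adopt the definitions of~\cite{dv,ddv}.

\begin{defi}
Let $X=(X_1,\dots,X_m)$ be smooth, linearly independent vector fields on
$\R^n$ whose iterated commutators span $\R^n$ at each point. The \emph{CC
distance} $d(p,q)$ is the infimum of the times needed to go from $p$ to $q$
along absolutely continuous curves with $\gamma'=\sum_ih_iX_i(\gamma)$ and
$\sum_ih_i^2\leq1$ a.e. The \emph{CC space} $(\R^n,X)$ is \emph{equiregular}
if, for each $i\geq1$, the dimension $n_i$ of the span of the commutators of
length at most $i$ does not depend on the point. Its \emph{homogeneous
dimension} is $Q\ceq\sum_{i\geq1}i(n_i-n_{i-1})$, where $n_0\ceq0$.
\end{defi}

\begin{notation}
We fix an equiregular CC space $(\R^n,X)$ and an open set $\Omega\se\R^n$.
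Open balls $B(p,r)$ and the Hausdorff measure $\hau^{Q-1}$ refer to $d$, which
induces the Euclidean topology (see~\cite{nsw}). The symbols $|\cdot|$,
$\langle\cdot,\cdot\rangle$, $\nabla$, $\dive$ and $*$ have their Euclidean
meaning, and $\leb^n$ is the Lebesgue measure. We also fix a non-negative
$K\in C_c^\infty(\{|x|<1\})$ with integral $1$ and put
$K_\ve(x)\ceq\ve^{-n}K(x/\ve)$.
\end{notation}

\begin{defi}
A function $u\in L^1(\Omega)$ belongs to $\bv_X(\Omega)$ if there is a finite
$\R^m$-valued Radon measure $D_Xu=(D_{X_1}u,\dots,D_{X_m}u)$ on $\Omega$ with
\begin{equation}\label{eq_parts}
\int_\Omega\vp\,dD_{X_i}u=-\int_\Omega u\dive(\vp X_i)\,d\leb^n
\qquad\text{for all }\vp\in C^1_c(\Omega),\ i=1,\dots,m.
\end{equation}
This is a Banach space with the norm
$\|u\|_{\bv_X(\Omega)}\ceq\|u\|_{L^1(\Omega)}+|D_Xu|(\Omega)$. We write
$D^s_Xu$ for the singular part of $D_Xu$ with respect to $\leb^n$.
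\end{defi}

Let $u\in\bv_X(\Omega)$ and $\xi\in C_c^\infty(\Omega)$. Testing
\eqref{eq_parts} with $\xi\vp$, for $\vp\in C^1_c(\R^n)$, shows that $\xi u$,
extended by zero, belongs to $\bv_X(\R^n)$ and that
$D_X(\xi u)=\xi D_Xu+u\,X\xi\,\leb^n$. In particular
\begin{equation}\label{eq_leibniz}
D^s_X(\xi u)=\xi\,D^s_Xu.
\end{equation}

\begin{defi}
A function $f$ on an open set is of class $C^1_X$ if $f$ and its
distributional derivatives $Xf=(X_1f,\dots,X_mf)$ are continuous. A set
$S\se\R^n$ is a \emph{$C^1_X$-hypersurface} if each of its points is the
center of a ball in which $S$ is the zero set of a $C^1_X$ function $f$ with
$Xf\neq0$. A set is \emph{countably $X$-rectifiable} if countably many
$C^1_X$-hypersurfaces cover it up to an $\hau^{Q-1}$-null set.
\end{defi}

\begin{defi}
Given $p\in\R^n$ and $\nu\in\mathbb S^{m-1}$, take $f$ of class $C^1_X$ near
$p$ with $f(p)=0$ and $Xf(p)/|Xf(p)|=\nu$. For small $r>0$ consider the
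half-balls $B^\pm_\nu(p,r)\ceq B(p,r)\cap\{\pm f>0\}$. A point $p\in\Omega$
belongs to the \emph{jump set} $\J_u$ of $u\in L^1(\Omega)$ if, for some
$\nu\in\mathbb S^{m-1}$ and some real numbers $u^+\neq u^-$,
\[
\lim_{r\to0}\fint_{B^\pm_\nu(p,r)}|u-u^\pm|\,d\leb^n=0
\]
for both choices of the sign. The choice of $f$ is irrelevant
here~\cite[Proposition~2.26 and Remark~2.27]{dv}.
\end{defi}

\begin{defi}
For $u\in\bv_X(\Omega)$, the \emph{jump part} $D^j_Xu$ and the \emph{Cantor
part} $D^c_Xu$ are the restrictions of $D^s_Xu$ to $\J_u$ and to
$\Omega\setminus\J_u$, respectively. We write $u\in\sbv_X(\Omega)$ if
$D^c_Xu=0$ and $\J_u$ is countably $X$-rectifiable.
\end{defi}

The following known facts will be used.\footnote{In~\cite{dv} it is assumed
that $m\geq2$ and that CC balls are bounded in the Euclidean sense. If $m=1$,
then $n=1$ and the facts are elementary. The second assumption is harmless
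because the facts are local: one can multiply $X$ by a positive smooth function
that equals $1$ on a given Euclidean ball and makes the vector fields bounded.}

\begin{teo}\label{teo_facts}
Let $u\in\bv_X(\Omega)$, $p\in\R^n$ and $\nu\in\mathbb S^{m-1}$. Then:
\begin{enumerate}
\item[(i)] $\J_u$ is a Borel set;
\item[(ii)] $|D_Xu|(E)=0$ for every Borel set $E\se\Omega$ with
$\hau^{Q-1}(E)=0$;
\item[(iii)] $\liminf_{r\to0}r^{-Q}\leb^n(B^\pm_\nu(p,r))>0$.
\end{enumerate}
\end{teo}

For (i) and (ii) see~\cite[Proposition~2.28 and Theorem~1.3\,(ii)]{dv}.
Statement (iii) holds because $\leb^n(B(p,r))$ is comparable to $r^Q$ for small
$r$ (\cite{nsw}, \cite[Theorem~2.2]{dv}) and each half-ball asymptotically
fills one half of the ball (\cite[Section~2.3]{dv},
\cite[Proposition~2.1.5]{don}).

The only computation in the paper is contained in the next lemma.

\begin{lem}\label{lem_moll}
If $v\in\bv_X(\R^n)$ has compact support, then
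\[
\limsup_{\ve\to0}\|v-K_\ve*v\|_{\bv_X(\R^n)}\leq2|D^s_Xv|(\R^n).
\]
\end{lem}

\begin{proof}
We first show that $R_\ve\ceq X(K_\ve*v)-K_\ve*D_Xv$ tends to $0$ in
$L^1(\R^n;\R^m)$. Fix $i\in\{1,\dots,m\}$. Differentiation under the integral
sign and~\eqref{eq_parts} give, respectively,
\begin{align*}
X_i(K_\ve*v)(x)&=-\int v(y)\dive_y\big(K_\ve(x-y)X_i(x)\big)\,dy,\\
(K_\ve*D_{X_i}v)(x)&=-\int v(y)\dive_y\big(K_\ve(x-y)X_i(y)\big)\,dy.
\end{align*}
The divergence of a compactly supported smooth field has integral zero, so the
$i$-th component of $R_\ve$ can be written as
\[
R_{\ve,i}(x)=\int\big(v(y)-v(x)\big)
\dive_y\big(K_\ve(x-y)(X_i(y)-X_i(x))\big)\,dy.
\]
The integrand vanishes unless $|x-y|<\ve$ and one of $x,y$ lies in $\spt v$.
For $\ve\leq1$ such points stay in a fixed Euclidean ball, where $X_i$ is
Lipschitz continuous. Hence the divergence, which equals
\[
K_\ve(x-y)\dive X_i(y)-\langle\nabla K_\ve(x-y),X_i(y)-X_i(x)\rangle,
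\]
has modulus at most $c\,\ve^{-n}$ there, with $c$ independent of $\ve$. By the
continuity of translations in $L^1$,
\[
\|R_{\ve,i}\|_{L^1}\leq
c\,\ve^{-n}\int_{\{|z|<\ve\}}\|v(\cdot+z)-v\|_{L^1}\,dz
\xrightarrow{\ve\to0}0.
\]

Now write $D_Xv=g\leb^n+D^s_Xv$ with $g\in L^1(\R^n;\R^m)$. Then
\[
D_X(v-K_\ve*v)=(g-K_\ve*g-R_\ve)\leb^n+D^s_Xv-(K_\ve*D^s_Xv)\leb^n.
\]
The first term on the right tends to $0$ in total variation, and each of the
other two has total variation at most $|D^s_Xv|(\R^n)$. Since $K_\ve*v\to v$
in $L^1$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{teo_main}}\label{sec_proof}

\subsection{Choice of the compact set and of the hypersurface}
By selecting compact sets first, we obtain pieces of hypersurfaces that are
automatically separated from each other.

\begin{lem}\label{lem_compact}
Let $u\in\bv_X(\Omega)$ have a countably $X$-rectifiable jump set and let
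$\delta>0$. Then there are a $C^1_X$-hypersurface $M\se\Omega$ and a compact
set $C\se M\cap\J_u$ with $|D^j_Xu|(\Omega\setminus C)<\delta$.
\end{lem}

\begin{proof}
Let $S_1,S_2,\dots$ be $C^1_X$-hypersurfaces covering $\hau^{Q-1}$-almost all
of $\J_u$. They are locally closed, so the pairwise disjoint sets
$E_h\ceq(\J_u\cap S_h)\setminus\bigcup_{i<h}S_i$ are Borel by
Theorem~\ref{teo_facts}\,(i). By Theorem~\ref{teo_facts}\,(ii), the finite
measure $|D^j_Xu|$ is concentrated on $\bigcup_hE_h$. Inner regularity thus
provides an integer $N$ and compact sets $C_h\se E_h$, $h=1,\dots,N$, whose
union $C$ satisfies $|D^j_Xu|(\Omega\setminus C)<\delta$.

Being disjoint and compact, $C_1,\dots,C_N$ have pairwise disjoint open
neighborhoods $U_1,\dots,U_N\se\Omega$. The set
$M\ceq\bigcup_{h=1}^N(S_h\cap U_h)$ contains $C$, and it is a
$C^1_X$-hypersurface because it coincides with $S_h$ in $U_h$.
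\end{proof}

\subsection{Construction and estimate of the error}
In this step $u$ need not be special, and the compact set is arbitrary.

\begin{pro}\label{pro_error}
Let $u\in\bv_X(\Omega)$, let $C\subset\Omega$ be compact and let $\delta>0$.
Then there is $w\in\bv_X(\Omega)$ such that
\begin{enumerate}
\item[(i)] $\|w\|_{\bv_X(\Omega)}\leq2|D^s_Xu|(\Omega\setminus C)+\delta$;
\item[(ii)] $u-w\in C^\infty(\Omega\setminus C)$;
\item[(iii)] $\int_{B(p,r)\cap\Omega}|w|\,d\leb^n\leq r^{Q+1}$ for all
$p\in C$ and $r>0$.
\end{enumerate}
\end{pro}

\begin{proof}
Take a locally finite cover $(V_j)_{j\geq1}$ of $\Omega\setminus C$ by open
sets $V_j\subset\subset\Omega\setminus C$, and a partition of unity on
$\Omega\setminus C$ made of non-negative functions $\xi_j\in C_c^\infty(V_j)$.
As $\overline{V_j}$ and $C$ are disjoint compact sets, there is $r_j>0$ such
that $d(p,q)\geq r_j$ for all $p\in C$ and $q\in V_j$. Set
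\[
w_j\ceq\xi_ju-K_{\ve_j}*(\xi_ju).
\]
By Lemma~\ref{lem_moll} and~\eqref{eq_leibniz}, we can take $\ve_j>0$ so small
that $\spt w_j\subset V_j$ and
\begin{align}
\|w_j\|_{\bv_X(\Omega)}&\leq2\int_\Omega\xi_j\,d|D^s_Xu|+2^{-j}\delta,
\label{eq_bv}\\
\|w_j\|_{L^1(\Omega)}&\leq2^{-j}r_j^{Q+1}.\label{eq_l1}
\end{align}
The right-hand sides of~\eqref{eq_bv} add up to
$2|D^s_Xu|(\Omega\setminus C)+\delta$. Therefore the series $w\ceq\sum_jw_j$
converges in $\bv_X(\Omega)$, and (i) holds.

Almost everywhere in $\Omega\setminus C$ we have $u=\sum_j\xi_ju$, and so
$u-w=\sum_jK_{\ve_j}*(\xi_ju)$. This is a locally finite sum of smooth
functions, which proves (ii).

Finally, if $p\in C$, the ball $B(p,r)$ can meet $V_j$ only when $r_j<r$.
Hence~\eqref{eq_l1} gives
\[
\int_{B(p,r)\cap\Omega}|w|\,d\leb^n
\leq\sum_{j\,:\,r_j<r}2^{-j}r_j^{Q+1}\leq r^{Q+1},
\]
which is (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{teo_main}}
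It only remains to identify the jump set of $u-w$.

\begin{proof}[Proof of Theorem~\ref{teo_main}]
Fix $k\geq1$. With $\delta=1/k$, let $M_k$ and $C_k\se M_k\cap\J_u$ be given by
Lemma~\ref{lem_compact}, and let $w$ be given by Proposition~\ref{pro_error}
for $C=C_k$. The function $u_k\ceq u-w$ belongs to $\bv_X(\Omega)$ and is
smooth in $\Omega\setminus C_k$. Since $D^s_Xu=D^j_Xu$,
\[
\|u-u_k\|_{\bv_X(\Omega)}\leq2|D^j_Xu|(\Omega\setminus C_k)+\frac1k<\frac3k.
\]

We claim that $\J_{u_k}=C_k$. A point of continuity is not a jump point, so
$\J_{u_k}\se C_k$. Conversely, let $p\in C_k$, and let $u^+\neq u^-$ and $\nu$
describe the jump of $u$ at $p$. Proposition~\ref{pro_error}\,(iii) and
Theorem~\ref{teo_facts}\,(iii) yield
\[
\fint_{B^\pm_\nu(p,r)}|u_k-u^\pm|\,d\leb^n
\leq\fint_{B^\pm_\nu(p,r)}|u-u^\pm|\,d\leb^n
+\frac{r^{Q+1}}{\leb^n(B^\pm_\nu(p,r))}\xrightarrow{r\to0}0.
\]
Thus $p\in\J_{u_k}$, and the claim is proved.

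It follows that $\J_{u_k}$ is a compact subset of $M_k\cap\J_u$; in particular
it is countably $X$-rectifiable. Moreover $u_k$ is smooth in the open set
$\Omega\setminus\J_{u_k}$, so $D^c_Xu_k=0$. Hence $u_k\in\sbv_X(\Omega)$, and
all the required properties hold.
\end{proof}

\begin{rem}
The proof shows that $u_k$ has the same jump values and normal as $u$ at every
point of $\J_{u_k}$. Also, the hypothesis $D^c_Xu=0$ was used only in the norm
estimate. For any $u\in\bv_X(\Omega)$ with countably $X$-rectifiable jump set,
the same functions $u_k$ have all the other properties in
Theorem~\ref{teo_main} and satisfy
\[
\|u-u_k\|_{\bv_X(\Omega)}\leq2|D^c_Xu|(\Omega)+\frac3k.
\]
According to the recent preprint~\cite{dm}, which we have not used, the
rectifiability assumption on $\J_u$ is always fulfilled.
\end{rem}

\end{document}
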